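# Polynomial-time rewriting codes with logarithmic redundancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A rewriting code stores a message in $n$ memory cells whose levels can only increase. The decoder does not see the old contents. The message cannot be longer than the logarithm of the number of reachable states. We come within $O(\log n)$ bits of this bound, with zero error and in polynomial time, for binary and multilevel write-once memories and for rank modulation with any parameters. These codes use a public key, drawn once, that works for all states and messages.

We also give fully explicit codes, which lose $O(\log^7 n)$ bits for a write-once memory with a fixed number of writes. The block length needed to come within $\varepsilon$ of capacity drops from exponential in $1/\varepsilon$ to nearly linear. The same idea gives polynomial-time codes that attain the optimal dispersion of the Z-channel.

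## 1. The problem and the results

Logarithms are binary, $h$ is the binary entropy function, and $n\ge2$.

### 1.1 The model

A state is a word $s\in[q]^n$, where $q\le n$. Its *composition* $\lambda=(\lambda_1,\dots,\lambda_q)$ counts the cells at each level. Fix a target composition $\mu$. A word $x$ is *reachable* from $s$ if it has composition $\mu$ and $x_j\ge s_j$ for all $j$.

Build $x$ from the bottom level up. A cell $j$ is *eligible* for level $a$ if $s_j\le a$ and it has not been placed at a lower level. The number of eligible cells is always
$$p_a=(\lambda_1+\dots+\lambda_a)-(\mu_1+\dots+\mu_{a-1}).$$
Call $(\lambda,\mu)$ *compatible* if $p_a\ge\mu_a$ for all $a$. The number of reachable words is then
$$N(\lambda,\mu)=\prod_a\binom{p_a}{\mu_a}. \tag{1}$$

A *$(\lambda,\mu)$-code storing $b$ bits* is a pair of maps $E,D$ such that, for every $s$ of composition $\lambda$ and every $m\in\{0,1\}^b$, the word $E(s,m)$ is reachable from $s$ and $D(E(s,m))=m$. Its *redundancy* is $\log N(\lambda,\mu)-b$, which is nonnegative.

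This model contains three standard problems.

- **Constant-weight write-once memory (WOM).** For $q=2$, the encoder receives a $p$-set $S\subseteq[n]$ and must choose a $k$-subset $X\subseteq S$. The decoder sees only $X$. These are the "constant-weight strong WOM codes" of En Gad, Yaakobi, Jiang and Bruck [1].
- **WOM with $t$ writes** [2]. Start with all cells at level 1 and use $t$ such codes in succession. The binary sum-capacity is $\log(t+1)$ bits per cell [2,3]. With $q$ levels it is $\log\binom{t+q-1}{t}$ [4].
- **Rank modulation** [1]. A ranking $\pi\in[q]^n$ has $z$ cells in each rank, so $n=qz$. A rewrite of cost $r$ lowers no cell's rank by more than $r$. Take $s_j=\max(1,\pi_j-r)$. The reachable words form the ball $B_{q,z,r}$ of [1], whose size bounds the number of messages. The capacity is $C_r=(r+1)h(1/(r+1))$.

### 1.2 Previous results

For $t\ge3$, the best capacity-achieving zero-error WOM codes with polynomial-time algorithms that I know of are Shpilka's [5]. At gap $\varepsilon$ from capacity they have length $(t/\varepsilon)^{O(t/\varepsilon)}$. For fixed $t$, this is a loss of $O(n\log\log n/\log n)$ bits. Shpilka asked whether length $\mathrm{poly}(1/\varepsilon)$ is possible.

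Two writes are easier, because the last write is a stuck-at problem that linear algebra solves [6,7,8]. The short zero-error codes of Chee, Kiah, Vardy and Yaakobi [9] approach capacity for two writes. For three writes they approach sum-rate $1.809$, while the capacity is $2$.

Polar WOM codes [10] achieve capacity, but they use shared randomness and can fail. The sharpest finite-length results for polar codes, proved for channel coding, lose $n^{1/2+\eta}$ bits for any fixed $\eta>0$ [11,12].

The rank-modulation codes of [1] are built on [5] and [10]. They have either exponential length or a failure probability, and they need large $z$. The authors also note that they do not know how to construct efficient capacity-achieving constant-weight strong WOM codes.

### 1.3 New results

**Theorem 1 (logarithmic redundancy).** There are deterministic polynomial-time algorithms $E,D$, which receive $\lambda,\mu$ and a key of $\mathrm{poly}(n)$ bits, with the following property. For all but a $2^{-n}$ fraction of keys, they form a $(\lambda,\mu)$-code of redundancy $O(\log n)$ for every compatible pair $(\lambda,\mu)$.

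The key is part of the description of the code. A good key works for every state and message, including ones chosen with knowledge of the key. We call these codes *keyed*, and codes with no key *explicit*.

**Theorem 2 (explicit codes).** For every compatible pair there is an explicit $(\lambda,\mu)$-code, with deterministic polynomial-time encoding and decoding, of redundancy
$$O\Big(\log^7 n\sum_{a:\ \mu_a<p_a}\frac{p_a}{p_a-\mu_a}\Big).$$

In both theorems the implied constants and the exponent of the running time are absolute.

**Corollary 3 (write-once memory).**

1. For $n>t$, there are binary $t$-write codes storing $n\log(t+1)-O(t\log n)$ bits in total (keyed), or $n\log(t+1)-O(t^2\log^7n)$ bits (explicit).
2. For fixed $t$, no binary code, efficient or not, stores more than $n\log(t+1)-\frac{t-1}{2}\log n+O_t(1)$ bits.
3. Every fixed point of the binary capacity region is approached with rate gap $O(\log n/n)$ (keyed) or $O(\log^7n/n)$ (explicit). So is the sum-capacity for any fixed $q$ and $t$.

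This answers Shpilka's question. For fixed $t\ge3$, the block lengths at gap $\varepsilon$ from the binary sum-capacity are as follows.

| Zero-error codes | Block length |
|---|---|
| Shpilka [5], explicit | $(1/\varepsilon)^{O(1/\varepsilon)}$ |
| This paper, explicit | $O(\varepsilon^{-1}\log^7(1/\varepsilon))$ |
| This paper, keyed | $O(\varepsilon^{-1}\log(1/\varepsilon))$ |
| Lower bound for all codes | $\Omega(\varepsilon^{-1}\log(1/\varepsilon))$ |

**Corollary 4 (rank modulation).** For all $q,z,r$ there are rewriting codes storing $\log|B_{q,z,r}|-O(\log n)$ bits (keyed), or $\log|B_{q,z,r}|-O(q\log^7n)$ bits (explicit). For fixed $r$ and $q=z$, the explicit rate is $C_r-O(n^{-1/2}\log^7n)$. No code has rate above $C_r-n^{-1/2}$.

The keyed statement includes ordinary permutations ($z=1$), which the constructions of [1] do not cover.

Our last result concerns the Z-channel, which always delivers a 0 correctly and turns a 1 into a 0 with probability $\delta$. Let $C$ be its capacity, $V$ its dispersion, and $Q$ the Gaussian tail function. The best code of length $n$ with average error probability $\epsilon$ carries $nC-\sqrt{nV}\,Q^{-1}(\epsilon)+O(\log n)$ bits [13,14].

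**Theorem 5 (Z-channel).** Fix $\delta,\epsilon\in(0,1)$. For large $n$ there are keyed codes, with polynomial-time encoding and decoding, that carry
$$nC-\sqrt{nV}\,Q^{-1}(\epsilon)-O(\log n)$$
bits. For all but an $O(1/n)$ fraction of keys, the average error probability is at most $\epsilon$.

The best previous efficient guarantee I know of is $nC-n^{1/2+\eta}$ [12]. To my knowledge, a nonzero dispersion had been attained in polynomial time, without feedback, only on erasure-type channels.

### 1.4 The idea

Suppose a code handles the cells in a fixed order. The number of eligible cells in a prefix fluctuates by about $\sqrt n$, and the decoder cannot see this fluctuation.

We instead describe $X\subseteq S$ by listing its elements in an *arbitrary* order. After $i$ steps, someone who knows $S$ has exactly $p-i$ choices, and someone who knows $X$ has exactly $k-i$. Neither number fluctuates. Hash constraints can therefore keep both search trees at a bounded expected width. The ratio of the two branching factors is left over for the message, and
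$$\prod_{i<k}\frac{p-i}{k-i}=\binom pk.$$

Several ingredients come from earlier work. Hashing message prefixes to positions is the idea of concurrent codes [15]. Accounting for the order of a set on a stack is a form of bits-back coding [16]. Choosing one hash function for each level of a tree follows Nisan [17], and seed reuse also appears in [5].

### 1.5 Two standard facts

For integers $0\le v\le u\le n$ and $\alpha\in[0,1]$,
$$|v-\alpha u|\le1\quad\Longrightarrow\quad \log\binom uv=u\,h(\alpha)\pm O(\log n). \tag{2}$$

Second, a uniformly random polynomial of degree less than $K$ over a finite field is a $K$-wise independent function. An algorithm making at most $K$ adaptive queries to it sees exactly the same distribution of answers as it would from a fully random function.

In proving Theorems 1 and 2 we may assume that $n$ is large, since for bounded $n$ we can store zero bits.

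## 2. Proof of Theorem 1

Write $N=N(\lambda,\mu)$. If $N<n^5$, store zero bits. Assume now that $N\ge n^5$.

### 2.1 Roots

We first spend $O(\log n)$ bits to give the encoder many independent attempts.

Let $a$ be the first level at which the partial product in (1) reaches $n^5$. Let $R_0<n^5$ be the product over the lower levels, and put $p=p_a$ and $k=\mu_a$. Take the least $u\le p$ such that, with $v=\lfloor uk/p\rfloor$,
$$R:=R_0\binom uv\ge n^5.$$
Increasing $u$ by one multiplies this binomial coefficient by at most $n$. Hence $R<n^6$.

A *root* for $s$ is a legal choice of all the levels below $a$, together with $v$ cells for level $a$ taken from its $u$ lowest-numbered eligible cells. A *completion* of the root takes the other $k-v$ cells of level $a$ from the other $p-u$ eligible cells, and then fills the higher levels.

Every state has $R$ roots, and every root has
$$N'=\binom{p-u}{k-v}\prod_{a'>a}\binom{p_{a'}}{\mu_{a'}}$$
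completions. By (2) with $\alpha=k/p$, we have $RN'\ge N/n^{O(1)}$. Therefore $\log N'\ge\log N-O(\log n)$.

The root can be read from a completion $x$ without knowing $s$. It consists of the levels of $x$ below $a$ and the $v$ lowest-numbered cells of level $a$.

### 2.2 Paths and hash values

Fix a root, and let $\nu\le n$ be the number of cells still to be placed. A *path* $y=(y_1,\dots,y_\nu)$ lists these cells for some completion, level by level, in any order within a level. A *partial path* is a prefix of a path.

Suppose step $i$ belongs to a level at which the completion takes $k'$ of $p'$ cells, and that $g$ of them have already been listed. Then there are exactly $d_i=p'-g$ choices for $y_i$. If the completion is known, there are exactly $e_i=k'-g$ choices. These numbers depend only on $\lambda,\mu$ and $i$. They satisfy
$$1\le e_i\le d_i\le n,\qquad \prod_{i=1}^{\nu}\frac{d_i}{e_i}=N'.$$

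Define the nondecreasing sequences
$$A_i=\Big\lceil\log\prod_{j\le i}e_j\Big\rceil,\qquad B_i=\Big\lceil\log\prod_{j\le i}\frac{d_j}{e_j}\Big\rceil .$$
Put $b=B_\nu\ge\log N'$ and $\tau=\lceil\log 8n\rceil$. For $j<i$,
$$2^{A_i-A_j}\ge\tfrac12\,e_{j+1}\cdots e_i,\qquad 2^{A_i+B_i-A_j-B_j}\ge\tfrac14\,d_{j+1}\cdots d_i. \tag{3}$$

For now, let $f$ be a fully random function from pairs (root, sequence of cells) to strings of $O(\log n)$ bits. From its value on a sequence of length $i\ge1$ we read disjoint fields:

- a *check* of $A_i-A_{i-1}$ bits;
- a *label* of $B_i-B_{i-1}$ bits;
- if $i=\nu$, a *final check* of $\tau$ bits.

A partial path is *valid* if all its nonempty prefixes have check zero. Its *content* is the concatenation of their labels, a string of $B_i$ bits.

**Decoder.** Read the root from $x$. Search the tree of valid partial paths that agree with $x$. If this tree has at most $24n^2$ nodes and exactly one of its full paths has final check zero, output the content of that path. Otherwise output $0^b$.

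**Encoder.** For each root, search the tree of valid partial paths whose content is a prefix of $m$. Abandon the root if the tree has more than $24n^2$ nodes. Run the decoder on the completion given by each full path found, and output the first one that decodes to $m$.

Both algorithms use polynomially many steps and evaluations of $f$. Any word that the encoder outputs is reachable and decodes correctly. It remains to show that it outputs one.

### 2.3 One root succeeds with probability $\Omega(n^{-3})$

Fix $s$, $m$ and a root. For a path $y$, let $F_y$ be the event that $y$ is valid, has content $m$, and has final check zero. Then
$$\Pr[F_y]=2^{-A_\nu-B_\nu-\tau}\ge\frac{2^{-\tau}}{4\,d_1\cdots d_\nu}. \tag{4}$$

Condition on $F_y$. This constrains $f$ only on the prefixes of $y$. Consider the partial paths of length $i$ whose longest common prefix with $y$ has length $j<i$. The hash values of such a path at steps $j+1,\dots,i$ are still independent and uniform.

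*The encoder's tree.* There are at most $d_{j+1}\cdots d_i$ such partial paths. By (3), the expected number of them in the encoder's tree is at most 4. Summing over $j<i$ and adding the prefixes of $y$, the expected size of the tree is at most $(\nu+1)(2\nu+1)\le3n^2$.

*The decoder's tree.* At most $e_{j+1}\cdots e_i$ of these partial paths agree with the completion given by $y$. By (3), the expected number of valid ones is at most 2. So the decoder's tree for this completion also has expected size at most $3n^2$.

*Rival paths.* Take $i=\nu$ in the last estimate. The expected number of other full paths in the decoder's tree with final check zero is at most $2n2^{-\tau}\le1/4$.

Call $y$ *good* if $F_y$ holds, both trees have at most $24n^2$ nodes, and there is no rival path. Markov's inequality gives
$$\Pr[y\text{ is good}\mid F_y]\ge1-\tfrac18-\tfrac18-\tfrac14=\tfrac12 .$$

Let $Z$ be the number of good paths. There are $d_1\cdots d_\nu$ paths, so (4) gives
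$$\mathbb E Z\ge2^{-\tau}/8\ge1/(128n).$$
Also $Z\le24n^2$ always. Indeed, all good paths lie in the encoder's tree, and that tree has at most $24n^2$ nodes if any path is good. Therefore
$$\Pr[Z>0]\ge\frac1{3072\,n^3}.$$
If $Z>0$, the encoder succeeds.

### 2.4 One key for all states and messages

Different roots use disjoint inputs of $f$, so their events $Z>0$ are independent. Since $R\ge n^5$, the encoder fails on a given input with probability at most $\exp(-n^2/3072)$.

One run of the encoder, including its calls to the decoder, queries $f$ at most $K=\mathrm{poly}(n)$ times. Replace $f$ by a random polynomial of degree less than $K$ over a binary field whose elements have $\mathrm{poly}(n)$ bits, enough to hold the inputs. The key is its list of coefficients. By §1.5, the failure probability on each input is unchanged.

There are $\exp(O(n\log n))$ inputs $(q,s,\mu,m)$. By a union bound, all but a $2^{-n}$ fraction of keys work for every input. The redundancy is $\log N-b=O(\log n)$. ∎

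## 3. Proof of Theorem 2

It suffices to solve the constant-weight problem, for $0\le k<p\le n$, with redundancy $O(\kappa\log^7n)$, where
$$\kappa=\frac{p}{p-k}.$$
As in [1, Section IV], we then fill the levels from the bottom up and store a separate part of the message in each. A level with $\mu_a=p_a$ is forced and costs nothing.

We first store bits in a *sequence* of cells. The memory retains only the underlying set, so we put the lost ordering information back at the front of the message. Repeating this shrinks the message to polylogarithmic length when $\kappa$ is bounded. The remainder is stored by a simple, wasteful code.

All procedures in this section are deterministic and run in time $\mathrm{poly}(n)$.

### 3.1 Storing bits in a sequence

**Lemma 6.** Let $P\subseteq[n]$ have size $d$, and let $w\le d$ be a power of two. Put
$$b(\ell)=\max\{0,\lfloor\ell\log d-10\log n\rfloor\}.$$
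Given $b(w)$ bits, we can find a sequence $y\in P^w$ with at least $w/3$ distinct entries and a seed of $O(\log^2n)$ bits, such that the given bits can be recovered from $y$, $d$ and the seed.

*Proof.* For $\ell=2,4,\dots,w$, put $t_\ell=b(\ell)-2b(\ell/2)$. Then $0\le t_\ell\le10\log n+2$. Assign $t_\ell$ of the given bits to each dyadic interval $I\subseteq[w]$ of length $\ell$. Since $b(1)=0$, the total telescopes to $b(w)$.

A *cylinder* in $P^I$ is a set obtained by fixing at most two coordinates. Put $\eta=1/(10n)$. For each dyadic interval $I$ of length $\ell$, we build a list $L_I\subseteq P^I$ such that every cylinder $\mathcal C$ satisfies
$$(1-\eta)^{\ell-1}\le\frac{|L_I\cap\mathcal C|}{|\mathcal C|\,2^{-b(\ell)}}\le(1+\eta)^{\ell-1}. \tag{5}$$
Both bounds lie in $[0.9,1.11]$. In particular, $0<|L_I|\le3n^{10}$.

For $\ell=1$, take $L_I=P$. For $\ell\ge2$, the *candidates* for $I$ are the concatenations of members of the lists for its two halves. A cylinder is a product of cylinders on the halves. So the number of candidates in $\mathcal C$ is $|\mathcal C|2^{-2b(\ell/2)}$ times a factor between $(1-\eta)^{\ell-2}$ and $(1+\eta)^{\ell-2}$. If $t_\ell=0$, keep all the candidates.

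Suppose $t_\ell>0$. Over all intervals of length $\ell$ there are at most $n^{22}$ candidates. Embed $[n]$ in a binary field $\mathbb F$ with $n^{46}\le|\mathbb F|<2n^{46}$. Two distinct sequences have the same fingerprint $\sum_i y_i\xi^i$ for at most $n$ values of $\xi\in\mathbb F$. We can therefore find one $\xi$ that gives distinct fingerprints to distinct candidates.

For uniform $\beta,\gamma\in\mathbb F$, define
$$H_\ell(y)=\text{the first $t_\ell$ bits of }\ \beta\sum_i y_i\xi^i+\gamma .$$
These values are uniform and pairwise independent on the candidates. Let $L_I$ consist of the candidates for $I$ whose hash equals the bits assigned to $I$.

Here $b(\ell)>0$, so $|\mathcal C|2^{-b(\ell)}\ge n^{10}/d^2\ge n^8$. Thus $|L_I\cap\mathcal C|$ has mean at least $0.9n^8$, and its variance is at most its mean. By Chebyshev's inequality, its relative deviation exceeds $\eta$ with probability $O(n^{-6})$.

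There are $O(n^4)$ pairs $(I,\mathcal C)$. So some choice of $(\beta,\gamma)$ gives (5) for all of them, and exhaustive search finds it.

The seed lists $(\xi,\beta,\gamma)$ for each $\ell$. For any $y\in L_{[w]}$, evaluating $H_\ell$ on the restriction of $y$ to $I$ returns the bits assigned to $I$.

Finally, for $i\ne j$, (5) shows that at most a $2/d$ fraction of $L_{[w]}$ has $y_i=y_j$. Hence some $y\in L_{[w]}$ has at most $w+2w^2/d\le3w$ ordered pairs $(i,j)$ with $y_i=y_j$, counting $i=j$. By Cauchy–Schwarz, this $y$ has at least $w^2/(3w)=w/3$ distinct entries. ∎

### 3.2 Storing bits in a set

**Lemma 7.** Given $P\subseteq[n]$ of size $d$, an integer $0\le k\le d$, and a bit string $\omega$ of length at most $n^2$, we can find a $k$-set $X\subseteq P$ and a string $\omega'$ with
$$|\omega'|\le\max\{|\omega|,\,2k\log n\}-\log\binom dk+O(\log^3n),$$
such that $\omega$ can be recovered from $X$, $\omega'$ and $d$.

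*Proof.* Start with $X=\varnothing$ and the string $\omega$. While $c=|X|$ is less than $k$, perform the following round.

Let $w$ be the largest power of two that is at most $k-c$. Remove from the front of the string as many bits as Lemma 6 stores in $(P\setminus X)^w$, first padding with zeros if the string is too short. Encode these bits as a sequence $y$. Let $Y$ be the set of its entries, and let $j=|Y|$. Add $Y$ to $X$, and put a record at the front of the string containing:

1. $w$, $j$, the old string length and the seed, in fixed-width fields of total size $O(\log^2n)$;
2. the index of $Y$ among the $\binom{c+j}{j}$ subsets of size $j$ of the new $X$;
3. the index of $y$ among the $\mathrm{Sur}(w,j)$ surjections from $[w]$ onto $Y$.

Both indices can be computed and inverted by enumerative coding [18]. For surjections, the number of ways to complete a prefix depends only on the remaining length and the number of unused values, so dynamic programming computes it.

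The new set and the record determine $Y$, then $y$, then the removed bits, and so the old string. The decoder undoes rounds in this way until $X$ is empty.

For the length bound, we use
$$\binom{d-c}{j}\mathrm{Sur}(w,j)\le(d-c)^w,\qquad \frac{\binom{d-c}{j}}{\binom{c+j}{j}}=\frac{\binom d{c+j}}{\binom dc}.$$
Lemma 6 stores at least $w\log(d-c)-O(\log n)$ bits, and $w\log(d-c)\le k\log n$. So a round turns a string of length $M$ into one of length at most
$$\max\{M,\,k\log n\}-\log\binom d{c+j}+\log\binom dc+O(\log^2n).$$

Put $M_0=\max\{|\omega|,2k\log n\}$. For every $c\le k$ we have $M_0-\log\binom dc\ge k\log n$. By induction, the length after $i$ rounds is therefore at most
$$M_0-\log\binom d{|X|}+O(i\log^2n).$$
Each round has $j\ge w/3\ge(k-c)/6$, so there are $O(\log n)$ rounds. ∎

The term $2k\log n$ in Lemma 7 is harmless when the block is small compared with the remaining message. We therefore use blocks of geometrically decreasing size.

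**Lemma 8.** Given a $p$-set $S\subseteq[n]$, an integer $0\le k<p$, and a message of at most $p\,h(k/p)$ bits, we can find a $k$-set $X\subseteq S$ and a residual string of $O(\kappa\log^5n)$ bits. The message can be recovered from $X$, $p$ and the residual string.

*Proof.* Put $\alpha=k/p$ and $G=\lceil\kappa\log n\rceil$. Define
$$u_0=p,\qquad u_{i+1}=u_i-\lceil u_i/G\rceil,\qquad v_i=\lfloor\alpha u_i\rfloor .$$
The sequence $u_i$ reaches zero after $O(\kappa\log^2n)$ steps, and also after at most $n$ steps.

Cut $S$, in increasing order, into blocks of sizes $u_i-u_{i+1}$. Starting from the message, apply Lemma 7 to each block in turn. Choose $v_i-v_{i+1}$ cells from block $i$, and pass the resulting string to the next block. This number of cells lies between zero and the block size, and it is within 1 of $\alpha$ times the block size.

The decoder knows all these numbers. It can therefore split the sorted set $X$ into its blocks and undo them in reverse order.

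By (2),
$$\log\binom{u_i-u_{i+1}}{v_i-v_{i+1}}\ge(u_i-u_{i+1})h(\alpha)-O(\log n).$$
Since $\kappa=1/(1-\alpha)$ and $h(\alpha)\ge2\alpha(1-\alpha)$,
$$2(v_i-v_{i+1})\log n\le2\alpha(1-\alpha)u_i+O(\log n)\le u_ih(\alpha)+O(\log n).$$
By induction, the string entering block $i$ has length at most $u_ih(\alpha)+O(i\log^3n)$. This is at most $n^2$, as Lemma 7 requires. At the end $u_i=0$, and the length is $O(\kappa\log^5n)$. ∎

### 3.3 Storing the residual string

Let $g=\lceil\log(n+1)\rceil$, so that each cell number has $g$ binary digits.

**Lemma 9.** Given any $4gL$ cells and any $L$-bit string, we can choose $gL$ of the cells so that the string can be read from the chosen set alone.

*Proof.* The decoder sorts the chosen cells and cuts them into $g$ windows of $L$ cells. From window $i$ it reads the $i$-th binary digit of each cell number. It outputs the XOR of the $g$ resulting strings.

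The encoder sorts its cells into a first group of $gL$, a middle group of $2gL$, and a last group of $gL$. It cuts the middle group into $gL$ consecutive pairs. Each pair differs in some digit, so some $L$ pairs all differ in the same digit $i$.

Choose any $(i-1)L$ cells from the first group, any $(g-i)L$ from the last group, and one cell from each of these $L$ pairs. The cells from the pairs form window $i$. Each of their $i$-th digits can be set freely, so the XOR can be given any value. ∎

### 3.4 Completing the proof

Choose $L=\Theta(\kappa\log^5n)$ large enough to hold, with unambiguous padding, the residual string of Lemma 8 for any instance whose parameter is at most $2\kappa$.

If $\min(k,p-k)\le8gL$, then $\log\binom pk\le8gL\log n=O(\kappa\log^7n)$, and we store zero bits.

Otherwise put $p'=p-4gL$ and $k'=k-gL$. Then $k'>0$ and $p'/(p'-k')\le2\kappa$. Use Lemma 8 on the last $p'$ cells of $S$ to encode $\lfloor\log\binom{p'}{k'}\rfloor$ bits. Store the residual string in the first $4gL$ cells, using Lemma 9. The decoder finds that string in the $gL$ smallest elements of $X$.

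Removing one chosen or unchosen element divides a binomial coefficient by at most $n$. Hence $\binom pk\le n^{4gL}\binom{p'}{k'}$. The redundancy is at most $4gL\log n+1=O(\kappa\log^7n)$. ∎

## 4. Proofs of the corollaries

### Corollary 3

*Sum-capacity.* A cell with $q$ levels has $J=\binom{t+q-1}{t}$ possible nondecreasing histories over $t$ writes. Let $n\ge J$, and divide the cells as evenly as possible among these histories. Let $\lambda^0,\dots,\lambda^t$ be the resulting compositions, and use a $(\lambda^{i-1},\lambda^i)$-code for write $i$.

The product $\prod_iN(\lambda^{i-1},\lambda^i)$ counts all legal sequences of states with these compositions. It is at least the multinomial coefficient of the even division, and hence at least $J^n/(n+1)^{J-1}$. Theorem 1 now gives $n\log J-O(J\log n)$ bits in total.

At each write and each $a<q$, some history moves from a level at most $a$ to a level above $a$. Thus $p_a-\mu_a\ge\lfloor n/J\rfloor$, and every ratio in Theorem 2 is at most $2J$. The explicit codes store $n\log J-O(tqJ\log^7n)$ bits.

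For $q=2$ we have $J=t+1$. This proves part 1 and the last sentence of part 3.

*The binary capacity region.* By [3], as stated in [5], the region is given by
$$R_i\le h(\theta_i)\prod_{j<i}(1-\theta_j),\qquad \theta_i\in[0,1/2],\quad \theta_t=1/2.$$
Leave $n_i=\lfloor n\prod_{j\le i}(1-\theta_j)\rfloor$ cells unwritten after write $i$. By (2), $\log\binom{n_{i-1}}{n_i}\ge nR_i-O(\log n)$. If $\theta_i>0$, the ratio in Theorem 2 tends to $1/\theta_i$. If $\theta_i=0$, there is nothing to store. This proves the rest of part 3.

*The converse.* This is a counting argument in the style of [2]. Let $M_t(w)$ be the largest possible product of the message counts for $t$ writes, starting from a known state with $w$ unwritten cells. Clearly $M_1(w)\le2^w$.

Suppose the worst first message leaves $u$ cells unwritten. Then there are at most $\sum_{j\ge u}\binom wj$ first messages, and the remaining writes must work from that worst state. So
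$$M_t(w)\le\max_u\ M_{t-1}(u)\sum_{j\ge u}\binom wj .$$
For $t\ge2$,
$$t^u\sum_{j\ge u}\binom wj=(t+1)^w\sum_{j\ge u}t^{u-j}\,\Pr\Big[\mathrm{Bin}\big(w,\tfrac t{t+1}\big)=j\Big].$$
The last sum is always $O_t((w+1)^{-1/2})$. It is exponentially small in $w$ when $u\le w/2$, as one sees by splitting it at $j=0.6w$. Induction on $t$ gives
$$M_t(w)=O_t\big((t+1)^w(w+1)^{-(t-1)/2}\big),$$
which is part 2. ∎

### Corollary 4

Here $\mu_a=z$ and $p_a=z\min(r+1,\,q-a+1)$, where $r\ge1$. Each ratio in Theorem 2 is at most 2. The first sentence of the corollary therefore follows from Theorems 1 and 2.

By (1) and (2), $\log|B_{q,z,r}|\ge(q-r)(zC_r-O(\log n))$ for $q>r$. Taking $q=z$ gives the stated explicit rate.

For the converse, Stirling's bound gives $\binom{(r+1)z}{z}\le2^{zC_r}/\sqrt\pi$. The top level contributes a factor of 1 to (1), and $C_r\ge2$. Hence
$$\log|B_{q,z,r}|\le(q-1)\big(zC_r-\tfrac12\big)\le nC_r-\frac{q+z}2\le nC_r-\sqrt n .\qquad∎$$

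## 5. Proof of Theorem 5

Let $\alpha\in(0,1)$ be the probability of input 0 under the unique capacity-achieving distribution, and put $k=\lfloor\alpha n\rfloor$. Every codeword will have $k$ zeros. The set $S$ of received zeros contains them, and $|S|$ is distributed as $k+\mathrm{Bin}(n-k,\delta)$.

Let $p$ be the least integer with $\Pr[|S|>p]\le\epsilon-1/n$. Put
$$g_i=\frac{n-i+1}{p-i+1},\qquad B_i=\lfloor\log(g_1\cdots g_i)\rfloor,\qquad \tau=\lceil3\log n\rceil,\qquad b=B_k-\tau .$$

**Encoder.** Append $\tau$ zeros to the $b$-bit message. For $i=1,\dots,k$, apply a random function $f$ to the pair consisting of $i$ and the first $B_i$ bits. Use its value to select uniformly one of the $n-i+1$ positions not yet selected. Send 0 in the selected positions and 1 elsewhere.

**Decoder.** Search the tree whose nodes at depth $i$ are the $B_i$-bit prefixes of padded messages whose first $i$ selected positions all lie in $S$. Each node has at most $2n$ possible children. Give up if the tree has more than $n^4$ nodes. Otherwise, if there is exactly one node at depth $k$, output its message.

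**Error probability.** Condition on the sent message, its sequence of selected positions, and a set $S$ with $|S|\le p$.

Consider a prefix at depth $i$ whose last common ancestor with the sent message is at depth $j<i$. It uses fresh values of $f$ at depths $j+1,\dots,i$. If its first $l-1$ positions lie in $S$, where $j<l\le i$, then the next one does so with probability
$$\frac{|S|-l+1}{n-l+1}\le\frac1{g_l}.$$
There are at most $2^{B_i-B_j}\le2g_{j+1}\cdots g_i$ such prefixes, so the expected number that survive is at most 2. The tree therefore has expected size at most $(k+1)^2$, and the decoder gives up with probability $O(n^{-2})$.

At depth $k$, a wrong message with last common ancestor at depth $j$ exists only if $B_j<b$. In that case there are at most $2^{b-B_j}$ of them. So the expected number of surviving wrong messages is at most $2k2^{-\tau}=O(n^{-2})$.

One transmission queries $f$ polynomially many times. As in §2.4, replace $f$ by a random polynomial, now reducing $n$-bit values modulo $n-i+1$. The bias of this reduction changes the probabilities above by at most $\mathrm{poly}(n)2^{-n}$.

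Averaged over keys and messages, the probability of an error with $|S|\le p$ is thus $O(n^{-2})$. By Markov's inequality, it is at most $1/n$ for all but an $O(1/n)$ fraction of keys. For those keys the total error probability is at most $\epsilon$.

**Rate.** Since $g_1\cdots g_k=\binom nk/\binom pk$, formula (2) gives
$$b=n\,h(\alpha)-p\,h(k/p)\pm O(\log n).$$
Put $\beta=\alpha+\delta(1-\alpha)$ and $\sigma^2=(1-\alpha)\delta(1-\delta)$. The Berry–Esseen theorem gives
$$p=\beta n+\sigma\sqrt n\,Q^{-1}(\epsilon)+O(1).$$
The derivative of $p\,h(k/p)$ with respect to $p$ is $\log\frac p{p-k}$, and the second derivative is $O(1/n)$ in this range. Therefore
$$b=n\big(h(\alpha)-\beta h(\alpha/\beta)\big)-\sqrt n\,\sigma\log\Big(\frac{\beta}{\beta-\alpha}\Big)Q^{-1}(\epsilon)\pm O(\log n).$$

The coefficient of $n$ is the mutual information, which equals $C$. The dispersion is the average conditional variance of the information density given the input [13]. Given input 0, that density is constant. Given input 1, it takes two values, with probabilities $\delta$ and $1-\delta$, that differ by $\log\frac\beta{\beta-\alpha}$. Hence $\sqrt V=\sigma\log\frac\beta{\beta-\alpha}$, and the theorem follows. ∎

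## 6. What remains open

The running times are polynomial, but their exponents are large and I have not optimized them.

I do not know how to construct or certify a key for Theorem 1 in deterministic polynomial time. A bad key cannot corrupt data silently, because the encoder checks its own output. Theorem 2 needs no key, but its bound weakens when there are many levels or when a write raises very few cells.

The rewriting codes here do not correct errors. The method also depends on the constraints being one-sided, so it does not give optimal dispersion on the binary symmetric channel.
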